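# Optimal Bounds for All Local Maxima of the Likelihood of Patterns of I.I.D. Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pattern maximum likelihood (PML) distribution estimates the letter probabilities of an i.i.d. source from the optimal number of samples. Its known guarantees require a likelihood close to the global maximum, whereas the standard algorithms for it are local searches. It is shown here that global maximization is unnecessary. If all $k$ letter probabilities are at most $c\log n/n$, then with high probability *every* local maximum of the likelihood of a pattern of length $n$ is within $O(\sqrt{k/(n\log n)})$ of the source in sorted $\ell_1$ distance. Only a first and a second derivative condition in each separate coordinate are used, and they may hold approximately. For an arbitrary source, estimating the frequent letters empirically and taking any local maximum for the rest attains the optimal sample complexity $\Theta(k/\log k)$. The proof compares two counts of the sign changes of one polynomial.

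## I. Introduction

The *pattern* of a sequence replaces each letter by the rank of its first appearance, so that "banana" becomes "123232". Patterns can be compressed universally over unknown alphabets [2]. Shamir [1] bounded their entropy in terms of the i.i.d. entropy and the positions of the letter probabilities on a grid, and viewed the pattern as the experience of a learner who has no names for what it sees. Such a learner does not know the quantities in these bounds and must infer them from the pattern. When the alphabet is at least as large as the sample, empirical frequencies cannot do this.

Orlitsky et al. [3] proposed to choose the distribution that maximizes the probability of the observed pattern. Learning $k$ probabilities up to relabeling takes $\Theta(k/\log k)$ samples [4], and the minimax error in the large alphabet regime has order $\sqrt{k/(n\log n)}$ [5]. The PML distribution attains these limits [6]–[8]. The proofs need a likelihood within a factor $\exp(-n^{1-c})$ of the global maximum, which convex relaxations can provide [9], [10].

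The original method of computing the PML, also used in the experiments of [7], is the EM algorithm with a Markov chain E-step [11], [12]. It is a local search on a nonconcave function, so the results above say nothing about its output. Mixture likelihoods can have bad local maxima [13]. Two recent works point in the opposite direction. For univariate Gaussian mixtures with free weights and enough components, all local maxima of the *population* likelihood are global [14]. Entropic transport losses avoid some bad optima [15]. Neither treats the pattern likelihood, in which every letter has the same fixed weight and the number of parameters exceeds the sample size. We know of no earlier result that gives a local maximum of this likelihood the optimal rate.

In this paper we prove such a result for all local maxima simultaneously. Theorem 1 covers every source whose probabilities are at most $c\log n/n$, with no restriction on the alphabet size. Theorem 2 covers all sources, after the frequent letters are set aside as in the truncated PML of [7].

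The technique is as follows. The posterior law of the count of a letter is close to an exponential family with a polynomial partition function $Z$. At a local maximum, $Z'-Z$ nearly crosses zero downward at every fitted probability. This gives two zeros for each distinct fitted value, and Descartes' rule turns these zeros into sign changes of the coefficients. On the other hand, the counts come from a Poisson mixture, which leaves room for one sign change too few. Hence $Z'-Z$ nearly vanishes, the posterior is nearly Poisson, and the fitted moments match the true ones. Most of the work lies in making this count stable under sampling noise at a degree of order $\log n$.

Several ingredients are borrowed. Sinkhorn scaling was applied to patterns in [10], [16]. Sign counting belongs to total positivity [17], [18], and Lemma 6 uses the quotient-difference recursion [19]. The passage from moments to distances follows [4], [5].

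Section II fixes the notation, and Section III collects simple bounds. Section IV treats sources with low probabilities, and Section V treats general sources.

## II. Notation and Definitions

Logarithms are natural and $n$ is sufficiently large. The letters $C,c$ denote positive absolute constants that may change from line to line.

The source $\boldsymbol\theta$ has $k$ positive letter probabilities and entropy $H_\theta(X)$. Let $\Phi_y$, $y\ge1$, be the number of letters that occur exactly $y$ times in the sample, and let $\phi_y=\Phi_y/n$.

Since the alphabet is unknown, a *candidate* $\mathbf q$ is a distribution on $\bar k$ letters, for any finite $\bar k\ge n^{1.1}$. Zero entries are allowed. The probability of the observed pattern under $\mathbf q$ is $F(\mathbf q)\prod_y\Phi_y!$, where

$$F(\mathbf q)=\sum_{\mathbf N}\prod_i q_i^{N_i}.$$

The sum runs over count vectors $\mathbf N$ with exactly $\Phi_y$ entries equal to $y$, for every $y\ge1$. Normalizing its terms gives the *posterior* law $\mathbb P$ of $\mathbf N$, with expectation $\mathbb E$. An EM step replaces $q_i$ by $\mathbb EN_i/n$.

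Call $t_i=nq_i$ the *rate* of letter $i$. The candidate is *stable* if, at the point $\mathbf t$, we have $F>0$ and

$$
\begin{aligned}
&\partial_iF\le(1+n^{-0.1})F&&\text{for all }i,\\
&\partial_iF\ge(1-n^{-0.1})F,\quad \partial_i^2F\le(1+n^{-0.1})F&&\text{whenever }t_i>0 .
\end{aligned}\tag{1}
$$

In particular, a stable candidate satisfies

$$|\mathbb EN_i-t_i|\le n^{-0.1}t_i,\qquad \mathbb E[N_i(N_i-1)]\le(1+n^{-0.1})t_i^2.\tag{2}$$

Define the probability measures

$$\mu=\sum_i\theta_i\,\delta_{n\theta_i},\qquad \hat\mu=\sum_iq_i\,\delta_{t_i},$$

and let

$$W(\boldsymbol\theta,\mathbf q)=\inf\big(E(\sqrt U-\sqrt V)^2\big)^{1/2},$$

where the infimum is over couplings of $U\sim\mu$ and $V\sim\hat\mu$. The grids of [1] are equally spaced on this square root scale, and one unit is roughly the error of an empirical frequency. Finally, $\|\boldsymbol\theta-\mathbf q\|_\downarrow$ is the $\ell_1$ distance between the two vectors after padding with zeros and sorting.

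## III. Background and Simple Bounds

**Lemma 1.** *Every local maximum of $F$ on the simplex is stable.*

*Proof.* Since $\bar k\ge n$, $F$ is positive inside the simplex, and hence at every local maximum. It is homogeneous of degree $n$, so $\mathbf t$ is a local maximum of $F(\mathbf t)e^{-\sum t_i}$ on the nonnegative orthant. Therefore $\partial_iF\le F$. If $t_i>0$, then $\partial_iF=F$ and $\partial_i^2F-2\partial_iF+F\le0$. ∎

The distance $W$ controls both the letter probabilities and the i.i.d. entropy, which is the leading term of the bounds in [1].

**Lemma 2.** *For every $\alpha>0$,*

$$\|\boldsymbol\theta-\mathbf q\|_\downarrow\le4W\sqrt{k/n},\qquad \Big|H_\theta(X)+\sum_iq_i\log(q_i+\alpha/k)\Big|\le\alpha+W\sqrt{k/(\alpha n)}.$$

*Proof.* By Kantorovich duality, the sorted distance is the supremum of $E[f(U)/U-f(V)/V]$ over 1-Lipschitz $f$ with $f(0)=0$. The integrand is at most

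$$\frac{2|U-V|}{\max(U,V)}\le\frac{4|\sqrt U-\sqrt V|}{\sqrt U}.$$

Now apply Cauchy–Schwarz with $E[1/U]=k/n$. For the entropy, $0\le\sum\theta_i\log(1+\alpha/(k\theta_i))\le\alpha$, and $\log(t+a)$ is $a^{-1/2}$-Lipschitz in $\sqrt t$. Take $a=\alpha n/k$. ∎

Call the pattern *typical* if no letter occurs more than $\log^2n$ times and

$$\Big|\phi_y-\int\frac{t^{y-1}e^{-t}}{y!}\,d\mu(t)\Big|\le n^{-1/3}\quad\text{for all }y\ge1.\tag{3}$$

**Lemma 3.** *If $\max\theta_i\le\log n/n$, the pattern is typical with probability at least $1-1/n$.*

*Proof.* Some letter occurs $j$ or more times with probability at most $n(\log n)^{j-1}/j!$. By the Poisson approximation to the binomial law, the mean of $\phi_y$ is within $\sum\theta_i^2\le\log n/n$ of the integral. Changing one sample changes $\Phi_y$ by at most 2. The bounded differences inequality and a union bound over $y\le n$ complete the proof. ∎

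Let $b=2\log^2n$. Let $U_y=\sum_lt_l\mathbf 1\{N_l=y\}$ be the total rate of the letters with count $y$.

**Lemma 4.** *For a typical pattern and a stable candidate, all rates are at most $b$. For all $i$ and $y\ge0$,*

$$t_i\Phi_{y+1}\,\mathbb P(N_i=y)=\mathbb E[U_y;\,N_i=y+1],\tag{4}$$

$$\mathbb P(N_i=y+1)\ge t_i\Phi_{y+1}\,\mathbb E[(U_y+b)^{-1};\,N_i=y].\tag{5}$$

*Moreover,*

$$\Phi_1\le(1+Cn^{-0.1})(\mathbb EU_0+b).\tag{6}$$

*Proof.* The bound on the rates follows from (2). Suppose $N_i=y$ and $N_l=y+1$, and obtain $\mathbf N'$ by exchanging these two entries. Then $t_i\mathbb P(\mathbf N)=t_l\mathbb P(\mathbf N')$. Summing over $\mathbf N$ and $l$ gives (4). Dividing each nonzero term by $U_y(\mathbf N')\le U_y(\mathbf N)+b$ before summing gives (5).

Since $\bar k\ge n^{1.1}$, some letter has $t_i\le n^{-0.1}$. For this letter, (5) and (1) give

$$\Phi_1\,\mathbb E[(U_0+b)^{-1};N_i=0]\le\partial_iF/F\le1+n^{-0.1}.$$

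If $t_i=0$, this follows by letting $t_i\downarrow0$ in (5), whose proof uses only $t_l\le b$. Since $\mathbb P(N_i=0)\ge1-2n^{-0.1}$, Cauchy–Schwarz gives (6). ∎

## IV. Bounds for Sources with Low Probabilities

**Theorem 1.** *There are absolute constants $c_0,C_0,n_0$ with the following property. Let $n\ge n_0$ and $1\le M\le c_0\log n$, and suppose $\max\theta_i\le M/n$. With probability at least $1-1/n$, every stable candidate, and in particular every local maximum of the pattern likelihood, satisfies*

$$W(\boldsymbol\theta,\mathbf q)\le C_0\,\frac{\sqrt M}{\log n}\,\log\frac{\log n}{M}.\tag{7}$$

*Taking $M=c_0\log n$ gives $W\le C/\sqrt{\log n}$ and*

$$\|\boldsymbol\theta-\mathbf q\|_\downarrow\le C\sqrt{\frac{k}{n\log n}}.\tag{8}$$

For bounded $M$, the right side of (7) has order $\log\log n/\log n$. This is the familiar minimax rate for a Poisson mixing distribution with bounded support [20].

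Throughout this section the pattern is typical, $\mathbf q$ is stable, and $\max\theta_i\le\log n/n$. We first prove a bound at a single scale $s$, and choose the scale at the end.

### A. A Bound at One Scale

**Proposition 1.** *There are absolute integers $\kappa$ and $\lambda_0$ with the following property. Let $s\ge\log^{-2}n$, let $Y\ge\sqrt{\log n}$ be an integer, and put $\lambda=Y/s$ and $\Gamma=\lambda^Y$. If $\lambda\ge\lambda_0$ and*

$$\mu((s,\infty))\le\Gamma^{-100\kappa},\qquad\mu([s/\lambda,s])\ge\Gamma^{-2},\qquad\Gamma^{100\kappa}\le n^{0.01},\tag{9}$$

*then $W\le C\sqrt s/Y$.*

The proof occupies Subsections A–F. In it, the constants $C,c$ do not depend on $\kappa$ or $\lambda$. We take $\kappa$ large, and then $\lambda_0$ large in terms of $\kappa$. Set

$$T=\kappa Y,\qquad S=\lambda Y=\lambda^2s,\qquad\varepsilon=\lambda^{-T/4}.$$

Then $2T\le S\le\Gamma$, every fixed power of $\log n$ is at most $\Gamma$, and $\lambda^T\le n^{0.0001}$.

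Let $\nu$ be the measure $e^{-t}d\mu(t)$ restricted to $[0,s]$, and let $\nu_y=\int t^{y-1}d\nu$. By (9),

$$\nu_1\le1,\qquad\nu_{y+1}\le s\nu_y,\qquad\nu_y\ge\Gamma^{-3}(S/\lambda^3)^{y-1}.\tag{10}$$

By (3) and (9), $|\phi_y-\nu_y/y!|\le2\lambda^{-100T}$. Using $y!\le S^{y-1}$ for $y\le T$, we obtain

$$y!\,\phi_y=(1\pm\varepsilon)\nu_y,\qquad\phi_y\ge\Gamma^{-3}\lambda^{-3y}\ge n^{-0.001}\qquad(1\le y\le T).\tag{11}$$

Here $1\pm\varepsilon$ stands for a number within $\varepsilon$ of 1. The Poisson tail bound also gives

$$\sum_{y>T}y\phi_y\le(es/T)^T+2\lambda^{-100T}\log^4n\le\varepsilon^2 .$$

Call letter $i$ *regular* if $t_i>0$ and $\mathbb E[N_i;N_i>T]\le\varepsilon t_i$. By the last display, the other letters have total rate at most $\varepsilon n$. By (2), a regular letter has $t_i\le2T$ and $\mathbb P(N_i>T)\le2\varepsilon$.

### B. The Form of the Posterior

**Lemma 5.** *There are positive numbers $\rho_0=1,\rho_1,\dots,\rho_T$, with $\rho_1\le1+\varepsilon$ and $\rho_2\le\Gamma^4$, for which the following holds. With $Z(x)=\sum_{y\le T}\rho_yx^y$, every regular letter satisfies*

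$$\mathbb P(N_i=y)=(1+O(\varepsilon))\,\frac{\rho_yt_i^y}{Z(t_i)},\qquad0\le y\le T.\tag{12}$$

*Proof.* Discard the letters of rate zero. By (6) and (11), $\mathbb EU_0>0$. Hence the number $\Phi_0$ of remaining letters with count zero is positive.

By Sinkhorn's theorem [21], there are probability distributions $\pi_i(y)=c_i\rho_yt_i^y$ on $\{y:\Phi_y>0\}$ such that $\rho_0=1$ and $\sum_i\pi_i(y)=\Phi_y$. The posterior is the product law $\prod\pi_i$ conditioned on the values of all the $\Phi_y$.

Form the doubly stochastic matrix that has $\Phi_y$ copies of the column $(\pi_i(y)/\Phi_y)_i$. The permanent of a doubly stochastic matrix of order $j$ is at least $j!/j^j$ [22]. So the conditioning event has probability at least $g(\sum_y\Phi_y)/\prod_yg(\Phi_y)$, where $g(j)=j!\,e^j/j^j$. Since $g$ is increasing and $g(j)\le e\sqrt j$, this is at least $\exp(-C\log^3n)$.

For $y<T$, the mean of $U_y$ under the product law is

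$$\bar U_y=\Phi_{y+1}\rho_y/\rho_{y+1}.$$

Let $\mathcal B$ be the event that $|U_y-\bar U_y|>n^{2/3}$ for some $y<T$. We have $\sum t_l^2\le nb$. Apply Hoeffding's inequality under the product law, with one coordinate fixed, and divide by the probability of the conditioning event. This gives

$$\mathbb P(\mathcal B,\,N_i=y)\le n^{-2}\pi_i(y)\quad\text{for all }i,y.\tag{13}$$

In particular, $|\mathbb EU_y-\bar U_y|\le2n^{2/3}$.

Next we show that $\bar U_y\ge n^{0.99}$ for every $y<T$.

* For $y=0$ this follows from (6), which also gives $\rho_1=\Phi_1/\bar U_0\le1+\varepsilon$.
* For $y=1$, if all rates exceed $1/4$, then $\bar U_1\ge\Phi_1/4$. Otherwise take a letter with $t_i\le1/4$. By (2), $\mathbb P(N_i=1)\ge t_i/2$ and $\mathbb P(N_i=2)\le t_i^2$. Also $\pi_i(1)\le2t_i$. Then (5) and (13) give $\bar U_1\ge\Phi_2/4$. In both cases $\rho_2=\rho_1\Phi_2/\bar U_1\le8/\phi_1\le\Gamma^4$.
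* For $y\ge2$, (2) gives $\mathbb P(N_i=y)\le t_i^2$. Letters with $t_i\le\phi_y/2$ therefore contribute at most half of $\sum_i\mathbb P(N_i=y)=\Phi_y$. So $\mathbb EU_y\ge n\phi_y^2/4$.

Now fix a regular letter and put $f_y=\mathbb P(N_i=y)/\pi_i(y)$. Identity (4) reads

$$f_y=\frac{\mathbb E[U_y;N_i=y+1]}{\bar U_y\,\pi_i(y+1)}.$$

By (13), $|f_y-f_{y+1}|\le n^{-0.3}f_{y+1}+1/n$. Since $\mathbb P(N_i\le T)\ge1-2\varepsilon$, some $f_y$ with $y\le T$ is at least $1/2$. Hence $f_0,\dots,f_T$ agree within a factor $1+O(\varepsilon)$. Normalizing gives (12). ∎

Define

$$A=Z'-Z=\sum_ya_yx^y,\qquad r_y=y!\,\rho_y,$$

so that $a_y=(r_{y+1}-r_y)/y!$ for $y<T$. Write $A_y$ and $Z_y$ for the truncations of $A$ and $Z$ at degree $y$. By (2) and (12), every regular letter satisfies

$$|A(t_i)|\le C\varepsilon Z(t_i),\qquad A'(t_i)\le C\varepsilon Z(t_i),\qquad\text{and also } A(0)\le\varepsilon.\tag{14}$$

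Let

$$w=\frac1n\sum_{i\text{ regular}}\frac{t_i}{Z(t_i)}\,\delta_{t_i},\qquad m_y=\int t^{y-1}dw.$$

Then $m_1\le1$, and $w$ is supported on $(0,2T]$. Summing (12) over the regular letters gives $\rho_ym_y=(1+O(\varepsilon))(\phi_y-O(\varepsilon))$. With (11),

$$r_ym_y\le3\nu_y\quad(1\le y\le T),\qquad r_ym_y=(1\pm\varepsilon^{1/2})\nu_y\quad(1\le y\le T/100).\tag{15}$$

Our goal is to show that $r_y$ is close to 1, which by (15) means that the moments of $w$ and $\nu$ match.

### C. Counting Sign Changes

The first lemma limits the number of sign changes in the differences of a ratio of moment sequences.

**Lemma 6.** *Let $\tilde w$ be a positive measure with exactly $p\ge1$ atoms, all in $(0,\frac12]$. Let $\tilde\nu$ be a finite positive measure on $[0,\frac12]$. Denote their moments of order $y$ by $\tilde m_y$ and $\tilde\nu_y$, and put*

$$e_y=\tilde\nu_{y+1}-\tilde\nu_y\,\tilde m_{y+1}/\tilde m_y.$$

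*Suppose $\ell\ge2p$, $\zeta\ge0$, $y_1<\dots<y_\ell$, and $(-1)^{i+1}e_{y_i}\ge-\zeta$ for all $i$. Then $|e_{y_\ell}|\le3^\ell\zeta$.*

*Proof.* Call an operator $(\mathcal Df)_y=f_{y+1}-z_yf_y$ a *step* if $0\le z_y\le\frac12$ for all $y$.

Let $v_1<\dots<v_p$ be the atoms, and suppose $p\ge2$. Multiply both measures by $v-v_1$, and mark the new quantities with primes. The first measure stays positive and loses an atom, while the second may become signed. Substitution shows that

$$e'_y=e_{y+1}-z_ye_y,\qquad z_y=\frac{v_1\tilde m_y}{\tilde m_{y+1}}\cdot\frac{\tilde m'_{y+1}}{\tilde m'_y}.$$

The first factor of $z_y$ is at most 1 and the second is at most $v_p$, so this is a step. Repeating, $p-1$ steps turn $e_y$ into $\int v^y\prod_{j\le p}(v-v_j)\,d\tilde\nu$. Apply $p$ more steps with $z=v_1,\dots,v_p$, and then $\ell-2p$ steps with $z=\frac12$. The result of these $\ell-1$ steps is

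$$\int v^y\prod_{j\le p}(v-v_j)^2\,(v-\tfrac12)^{\ell-2p}\,d\tilde\nu,\tag{16}$$

which is zero or has the sign $(-1)^\ell$.

For $y<y'$, the difference $f_{y'}-z_y\cdots z_{y'-1}f_y$ is a combination of $(\mathcal Df)_y,\dots,(\mathcal Df)_{y'-1}$ with nonnegative weights whose sum lies in $[1,2]$. So if $\varsigma f_y\le0\le\varsigma f_{y'}$ for a sign $\varsigma$, then some $j\in[y,y')$ has $\varsigma(\mathcal Df)_j\ge\varsigma f_{y'}/2$. Thus a step maps a weakly alternating subsequence to one that is shorter by one term. Its last term keeps its sign and at least half of its size.

We may assume $|e_{y_\ell}|>\zeta$. Change the other $e_{y_i}$ by at most $\zeta$ so that the signs alternate weakly. After the $\ell-1$ steps, some term has sign $(-1)^{\ell+1}$ and size at least $2^{1-\ell}|e_{y_\ell}|$. It differs from (16) by at most $(3/2)^{\ell-1}\zeta$, and the claim follows. ∎

The next lemma is the core of the proof. It shows that stability would force too many sign changes unless $A$ is small.

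**Lemma 7.** *Let $2\le D\le T/100-1$, $0<x\le S$, and $\Lambda\ge\Gamma\lambda^D$. Suppose that*

1. *$\Lambda^{-1}\le\rho_yx^y\le\Lambda$ for $0\le y\le D+1$;*
2. *$Z(t_i)\le\Lambda$ for all regular letters with $t_i\le x/2$;*
3. *$\xi:=m_{D+1}^{-1}\int_{t>x/2}t^D\,dw\le\frac12$.*

*Then for either sign $\varsigma$,*

$$\beta:=\min_{y\ge D}\varsigma A_y(x)\le(S/D)^{2D}\,\xi\,Z_D(x)+\varepsilon^{c}\Lambda^{C}.\tag{17}$$

*Proof.* Put $\eta=\varepsilon^{1/3}$ and $\tau=\varepsilon^{c}$, with $c$ small. Condition 1 gives $x\ge1/(2\Lambda)$ and $|A_D(x)|\le\Lambda^C$. We may therefore assume that $1/\tau$ exceeds any fixed power of $\Lambda$ that is needed below, and that $\beta\ge4\tau$. Otherwise (17) is trivial.

Split $m_y=m_y^-+m_y^+$ according to whether $t\le x/2$. The ratio $m_y^+/m_y^-$ is nondecreasing in $y$, so $m_y^-\ge m_y/2$ for $y\le D+1$. By (11), (15) and condition 1,

$$\Lambda^{-C}\le\omega_y:=x^{1-y}m_y^-\le1,\qquad1\le y\le D+1.\tag{18}$$

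*Step 1: choice of nodes.* Set $\iota=1$ if some regular rate is at most $\eta$, and $\iota=0$ otherwise. Let $\mathcal U\subset(0,\frac12]$ consist of the numbers $t_i/x$ for regular letters with $t_i\le x/2$. Choose a subset $u_1<\dots<u_p$ of $\mathcal U$ that maximizes

$$\tau^{-p}\prod_ju_j^\iota\prod_{i<j}(u_j-u_i),$$

and put $Q(u)=\prod_j(u-u_j)$. Adding or removing one point cannot increase the maximum. Hence

$$u^\iota|Q(u)|\le\tau\ \text{ on }\mathcal U,\qquad u_j^\iota|Q'(u_j)|\ge\tau.\tag{19}$$

It follows that $2^{p-1}\le1/\tau$. Also $p\ge1$, since $p=0$ would give $\omega_{1+\iota}\le\tau$, contradicting (18).

*Step 2: exact zeros.* If $\iota=0$, let $P(u)=A(xu)$. If $\iota=1$, let $P(u)=(A(xu)-A(0))/u$. In both cases the coefficient of $u^{y-\iota}$ is $a_yx^y$. We claim that

$$P(0)\le\delta,\qquad|P(u_j)|\le\delta,\qquad P'(u_j)\le\delta,$$

for some $\delta>0$ with $\delta/Q(0)^2\le\eta\tau^{-C}$. Note that $|Q(0)|\ge u_1|Q'(u_1)|$.

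If $\iota=0$, then (14) allows $\delta=\varepsilon\Lambda^C$, and $|Q(0)|\ge\eta\tau/S$.

If $\iota=1$, take a regular $t_i\le\eta$. From $Z(t_i)\le1+t_iZ'(t_i)$ and (14), we get $Z(t_i)=1+O(\eta)$, $Z'(t_i)=1+O(\eta)$ and $Z''(t_i)\le1+O(\eta)$. Since $Z''$ is increasing, $|A(0)|\le C\eta$ and $A'(0)\le C\eta$. As $u_j\ge\tau$, we can take $\delta=\eta\Lambda^C\tau^{-2}$, and here $|Q(0)|\ge\tau$. This proves the claim.

Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients. By (19), the Lagrange polynomials $\mathcal L_j$ of the nodes satisfy $\|\mathcal L_j\|\le\tau^{-2}$ and $|\mathcal L_j'(u_j)|\le p/\tau$. Set

$$P_1=\sum_j\Big[P(u_j)\big(1-2\mathcal L_j'(u_j)(u-u_j)\big)+2\delta(u-u_j)\Big]\mathcal L_j^2,$$

$$\tilde P=P-P_1-(2\delta+\|P_1\|)\,Q^2/Q(0)^2.$$

Then $\tilde P(0)<0$, $\tilde P(u_j)=0$ and $\tilde P'(u_j)<0$. Moreover $\|\tilde P-P\|\le\eta\tau^{-C}\le\tau$, if $c$ is small enough. The polynomial $\tilde P$ vanishes at each node, and also between consecutive points of $0,u_1,\dots,u_p$. It thus has at least $2p$ zeros in $(0,1)$.

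*Step 3: many sign changes.* The Taylor coefficients of $\tilde P(u)/(1-u)$ are the partial sums of the coefficients of $\tilde P$. By Descartes' rule for power series [18], these partial sums change sign at least $2p$ times. The first one is negative. The one of degree $y-\iota$ is within $2\tau$ of $A_y(x)$, so it has sign $\varsigma$ for every $y\ge D$.

Consequently there are $\iota=j_0<j_1<\dots<j_\ell=D$, with $\ell\ge2p$, such that the partial sum of degree $j_i-\iota$ has sign $(-1)^{i+1}$. Taking differences, we find $y_i\in(j_{i-1},j_i]$ with

$$(-1)^{i+1}a_{y_i}x^{y_i}\ge-\tau\ \text{ for all }i,\qquad(-1)^{\ell+1}a_{y_\ell}x^{y_\ell}\ge\beta/D-3\tau.\tag{20}$$

*Step 4: few atoms.* Let $\omega$ be $u^\iota$ times the image of $w|_{(0,x/2]}$ under $u=t/x$. Its moment of order $y-1-\iota$ is $\omega_y$, and $\int Q^2d\omega\le\tau$ by (19).

Let $\tilde\omega$ be the $p$-point Gauss quadrature of $\omega$. It is a positive measure with $p$ atoms in $(0,\frac12]$, and it equals $\omega$ if $\omega$ has only $p$ atoms. Its node polynomial $Q_G$ minimizes $\int Q_G^2d\omega$ among monic polynomials of degree $p$. Its error on a smooth $f$ is $f^{(2p)}(u)\int Q_G^2d\omega/(2p)!$ for some $u\in[0,\frac12]$. Hence its moments $\tilde\omega_y$ are within $2^D\tau$ of $\omega_y$, for $\iota<y\le D+1$. Define

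$$e_y=S^{-y}\big(\nu_{y+1}-\nu_y\,x\,\tilde\omega_{y+1}/\tilde\omega_y\big),\qquad y>\iota.$$

Up to a shift of the index, this is the sequence of Lemma 6 in the variable $v=t/S$. The two measures there are $\tilde\omega$ and $v^\iota\nu$.

For $y\le D$ we make two replacements in $e_y$. By (18), replacing $x\tilde\omega_{y+1}/\tilde\omega_y$ by $m^-_{y+1}/m_y^-$ changes $e_y$ by at most $\tau\Lambda^C$. Next,

$$0\le\frac{m_{y+1}}{m_y}-\frac{m^-_{y+1}}{m^-_y}\le\frac{m^+_{y+1}}{m_y},$$

so by (15), passing to $m_{y+1}/m_y$ changes $e_y$ by at most $2S^{-y}y!\,\rho_ym^+_{y+1}$. By (15) again, the resulting expression is

$$S^{-y}m_{y+1}(r_{y+1}-r_y)+O(\varepsilon^{1/2}).$$

Put $\bar m=m_{D+1}x^{-D}\ge\Lambda^{-C}$ and $\gamma_y=y!\,S^{-y}m_{y+1}x^{-y}$. For $y\le D$ we have

$$m^+_{y+1}x^{-y}\le2^D\xi\bar m,\qquad\tfrac12(D/eS)^D\,\bar m\le\gamma_y\le2.$$

Altogether,

$$|e_y-\gamma_ya_yx^y|\le2^{D+1}\xi\,\bar m\,Z_D(x)+\tau\Lambda^C.$$

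By (20), Lemma 6 applies with $\zeta=2^{D+1}\xi\bar mZ_D(x)+\tau\Lambda^C$. It gives $\gamma_{y_\ell}(\beta/D-3\tau)\le(3^D+1)\zeta$. Therefore

$$\beta\le(CS/D)^D\big(\xi Z_D(x)+\tau\Lambda^C\big).$$

Since $S/D\ge\lambda/\kappa\ge C$ and $(S/D)^D\le\lambda^De^Y\le\Lambda$, this proves (17). ∎

### D. A Lower Bound on the Fitted Moments

To use Lemma 7 at a degree of order $Y$, we must first rule out very rapid growth of the $\rho_y$. This follows from the same lemma at smaller degrees.

**Lemma 8.** *There is an absolute integer $K_1\ge1$, independent of $\kappa$, such that*

$$m_y\ge S^{y-1}\lambda^{-K_1\max(y,Y)}\qquad\text{for all }y\ge1.$$

*Proof.* Put $L=\log\Gamma$ and

$$G_y=\log(S^{y-1}/m_y),\qquad\tilde G_y=\log(S^{y-1}/\nu_y),\qquad h_y=\log r_y.$$

Both $G$ and $\tilde G$ are nonnegative and nondecreasing, and $G$ is concave because moments are log-convex. For $1\le y\le2Y+1$, (10) and (15) give $\tilde G_y\le9L$ and $|h_y-G_y+\tilde G_y|\le\frac12$. Since $\rho_2\le\Gamma^4$, (11) and (15) give $G_2\le9L$. By concavity, $G_y\le9yL$.

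Let $h^*(R)=\max_{0\le y\le R}h_y$. Set $R_0=2^{14}$, $K=10R_0$, and

$$\Delta(R)=K\big(R\log(S/R)+L/\sqrt R\big).$$

We prove by induction that, for powers of two $R\in[R_0,Y]$,

$$h^*(2R)\le h^*(R)+\Delta(R).\tag{21}$$

These increments sum to at most $4KL$. So (21) implies $G_Y\le CL$, and the lemma then follows by concavity.

Fix $R$ and write $\Delta=\Delta(R)$. The induction hypothesis gives $G_R\le h^*(R)+10L\le5KL$. By concavity, for $R\le y\le2R$,

$$h_{y+1}-h_y\le G_R/(R-1)+1\le\Delta/10.$$

Suppose $h_{R'}>h^*(R)+\Delta$ for some $R'\le2R$. Let $D$ be the first index with $h_D\ge h^*(R)+\Delta/2$. Then $h_{D+1}\le h^*(R)+0.7\Delta$. Hence $R<D<R'-1$ and $G_{R'}-G_{D+1}\ge\Delta/4$.

We apply Lemma 7 with $x=R/2$. Markov's inequality gives

$$\xi\le(2/x)^{R'-D-1}\frac{m_{R'}}{m_{D+1}}\le(4S/R)^Re^{-\Delta/4},$$

so that $(S/D)^{2D}\xi\le\frac14$. For $y\le D+1$ we have

$$\tfrac12\phi_y(x/S)^y\le\rho_yx^y\le e^{h_y+x},$$

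where the lower bound is needed only for $y\ge1$. A regular letter with $t_i\le x/2$ has $\mathbb P(N_i\le D)\ge\frac12$, so $Z(t_i)\le3Z_D(x)$ by (12). Thus conditions 1 and 2 hold with $\Lambda=\Gamma^C$.

Now $Z_R(x)\le e^{h^*(R)+x}$, while $\rho_Dx^D\ge e^{h^*(R)+\Delta/2}4^{-2R}\ge4Z_R(x)$. For $D\le y\le T$ it follows that

$$A_y(x)\ge\sum_{j\le y}(j/x-1)\rho_jx^j\ge Z_y(x)-2Z_R(x)\ge\tfrac12Z_D(x).$$

Lemma 7 then gives $\frac14Z_D(x)\le\varepsilon^c\Gamma^C$. Since $Z_D(x)\ge1$ and $\varepsilon=\Gamma^{-\kappa/4}$, this is false for large $\kappa$. This proves (21). ∎

### E. The Posterior Is Nearly Poisson

**Lemma 9.** *For $0\le y\le2Y+1$, we have $|r_y-1|\le\Gamma^{-2}$.*

*Proof.* Let $J_0=16K_1+12$, and let $J\ge4J_0$ be a large absolute integer, fixed below. The ratios $\sigma_y=m_{y+1}/m_y$ are nondecreasing. By Lemma 8 and concavity of $G$, for $y\ge Y$,

$$S\lambda^{-2K_1}\le\sigma_y\le2T\le S.$$

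So some $d\in\{Y,JY,\dots,J^{8K_1}Y\}$ satisfies $\sigma_{Jd}\le\lambda^{1/4}\sigma_d$. Put $D=J_0d$ and $X=\lambda^{1/2}\sigma_d$, and note that $X\le S$. We take $\kappa$ large enough that $D+1\le T/100$.

For $1\le y\le d$, (15) and Lemma 8 give

$$\rho_yX^y\le\frac{3\nu_yX^y}{y!\,m_y}\le\frac{3S^y}{m_y}\le\lambda^{(K_1+1)d}.$$

Beyond $y=d$, the middle expression $3\nu_yX^y/(y!\,m_y)$ is multiplied at each step by at most $sX/(Y\sigma_d)=\lambda^{-1/2}$. Hence

$$\rho_yX^y\le\lambda^{(K_1+2)d-y/2}\qquad(0\le y\le T).\tag{22}$$

Since $T/X\le\lambda^{2K_1}$, this implies

$$\sum_{y>D}|a_y|X^y\le\lambda^{(K_1+3)d-D/2}\le\lambda^{-D/3}.\tag{23}$$

Let $x\in[X/2,X]$. By (22) and the bound $\rho_yx^y\ge\frac12\phi_y(x/S)^y$, conditions 1 and 2 of Lemma 7 hold with $\Lambda=\lambda^{CD}$, where $C$ does not depend on $J$. Markov's inequality gives

$$\xi\le(2/x)^{Jd-D-1}\frac{m_{Jd}}{m_{D+1}}\le(4\lambda^{-1/4})^{Jd/2}\le\lambda^{-Jd/10}.$$

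The right side of (17) is therefore at most $\lambda^{CD}(\lambda^{-Jd/10}+\varepsilon^c)$. Choose first $J$ and then $\kappa$ so large that this is at most $\lambda^{-D}$. Using both signs in (17), together with (23), we get $|A_D(x)|\le2\lambda^{-D/3}$ on $[X/2,X]$.

A polynomial of degree $D$ bounded by 1 on $[\frac12,1]$ has coefficients at most $C^D$, as one sees by expanding in Chebyshev polynomials. Thus $|a_y|X^y\le\lambda^{-D/4}$ for $y\le D$. For $y\le2Y$,

$$|r_{y+1}-r_y|=y!\,|a_y|\le(S/X)^y\lambda^{-D/4}\le\Gamma^{-3}.$$

Summing from $r_0=1$ proves the lemma. ∎

### F. From Moments to Distance

We now complete the proof of Proposition 1. Define

$$d\hat\mu'=Z_Y(t)\,dw,\qquad d\mu'=\sum_{j\le Y}\frac{t^j}{j!}\,d\nu.$$

Then $\hat\mu'\le\hat\mu$ and $\mu'\le\mu$. By Lemma 9 and (15), their moments of orders $0,\dots,Y$ agree within a factor $1\pm\Gamma^{-1}$.

The measure $\mu'$ is supported on $[0,s]$. By (9) and the Poisson tail bound, its mass is at least $1-\Gamma^{-1/2}$. So $\hat\mu'$ has mass at least $1-2\Gamma^{-1/2}$, and $\int(t/2s)^Yd\hat\mu'\le2^{1-Y}$.

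Put $v=\min(t/2s,1)$. It follows that $\mu$ and $\hat\mu$ each give mass at most $C2^{-Y}$ to $\{t>2s\}$, and that

$$\Big|\int v^jd\hat\mu-\int v^jd\mu\Big|\le C2^{-Y},\qquad0\le j\le Y.$$

Write $v=\sin^2(\vartheta/2)$, and give $\vartheta$ an independent random sign. This produces two symmetric laws on the circle. The function $\cos j\vartheta$ is a polynomial in $v$ whose coefficients have absolute sum at most $6^j$. Hence the Fourier coefficients of the two laws differ by at most $C(0.8)^Y$ up to order $Y/4$.

Convolve both laws with a Jackson kernel, which is a nonnegative trigonometric polynomial of degree at most $Y/4$ with second moment $O(Y^{-2})$. The smoothed laws are within $CY(0.8)^Y$ in total variation. The original laws therefore have quadratic Wasserstein distance $O(1/Y)$.

Since $\sqrt{\min(t,2s)}=\sqrt{2s}\,|\sin(\vartheta/2)|$ and all rates are at most $b$,

$$W\le C\sqrt s/Y+C\sqrt{b\,2^{-Y}}.$$

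The second term is negligible, because $Y\ge\sqrt{\log n}$ and $\sqrt s/Y\ge\log^{-2}n$. ∎

### G. Choice of the Scale

*Proof of Theorem 1.* By Lemma 3 we may assume that the pattern is typical. The constant $\kappa$ is now fixed, and we may enlarge $\lambda_0$. Put $B=200\kappa$ and

$$s_j=MB^{-8j},\qquad\beta_j=0.01\,B^{-j}\log n.$$

Let $j\ge0$ be the first index for which either $s_j\le\log^{-2}n$ or $\mu((s_{j+1},\infty))>e^{-\beta_{j+1}}$. Then $\mu((s_j,\infty))\le e^{-\beta_j}$. Also $B^{8j}\le B^8\log^3n$, so $\beta_{j+1}\ge c\log^{5/8}n$.

*Case 1: $s_j>\log^{-2}n$.* Take $s=s_j$, and let $Y$ be the least positive integer with $Y\log(Y/s)\ge\beta_{j+1}$. Put

$$z=\frac{\beta_{j+1}}{s}=B^{7j}\,\frac{\log n}{100BM}.$$

Then $\lambda\log\lambda\ge z$, so $\lambda\ge z/\log z$. For small $c_0$ this gives $\lambda\ge\max(\lambda_0,B^8)$. Minimality gives $Y\le\log n$, and hence $\log\lambda\le3\log\log n$. It follows that $Y\ge\sqrt{\log n}$ and

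$$\beta_{j+1}\le\log\Gamma\le2\beta_{j+1}=\frac{\beta_j}{100\kappa}.$$

This gives the first and third conditions in (9). The second holds because $\mu((s_{j+1},s_j])\ge e^{-\beta_{j+1}}-e^{-\beta_j}\ge\Gamma^{-2}$. Proposition 1 now yields

$$W\le\frac{C}{\lambda\sqrt s}\le\frac{C\log z}{z\sqrt s}\le C\,\frac{\sqrt M}{\log n}\log\frac{\log n}M,$$

where the last step uses $z\sqrt s=B^{3j}\log n/(100B\sqrt M)$.

*Case 2: $s_j\le\log^{-2}n$.* Here $\int t\,d\mu\le2\log^{-2}n$. By (3), both $n-\Phi_1$ and $\sum_yy(y-1)\Phi_y$ are at most $3n\log^{-2}n$. By (6),

$$\sum_it_i\,\mathbb P(N_i>0)=n-\mathbb EU_0\le4n\log^{-2}n.$$

If $0<t_i\le4$, then (2) gives $\mathbb P(N_i>0)\ge(\mathbb EN_i)^2/\mathbb EN_i^2\ge ct_i$. If $t_i>4$, then Jensen's inequality gives $\mathbb E[N_i(N_i-1)]\ge t_i^2/2$. Summing over the letters, $\int t\,d\hat\mu\le C\log^{-2}n$. Hence $W\le C/\log n$, which implies (7).

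Finally, (8) follows from Lemma 2. ∎

## V. Bounds for General Sources

We now drop the condition on the letter probabilities. Let $\gamma=c_0/800$, and consider the following estimator.

1. Draw $n_1$ samples. Call a letter *frequent* if it occurs more than $50\log n_1$ times.
2. Draw $n_2=\lfloor\gamma n_1\rfloor$ new samples. Estimate each frequent letter by its empirical frequency in these samples.
3. Let $n$ be the number of new samples that are not frequent letters. Take any stable candidate $\mathbf q$ for the pattern of this subsequence, such as any local maximum. Append $(n/n_2)\mathbf q$ to the estimates of step 2.

Denote the result by $\hat{\boldsymbol\theta}$. The procedure does not use $k$.

**Theorem 2.** *For every source with $k$ letters, with probability $1-O(n_1^{-1/2})$, every choice in step 3 satisfies*

$$\|\boldsymbol\theta-\hat{\boldsymbol\theta}\|_\downarrow\le C\sqrt{\frac{k+n_1}{n_1\log n_1}}.$$

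For $k/\log k\le n_1\le k$, this is the minimax rate of [5]. In particular, for $C/\sqrt{\log k}\le\alpha\le1$, accuracy $\alpha$ takes $O(k/(\alpha^2\log k))$ samples, which is the optimal order.

*Proof.* All exceptional events below have probability $O(n_1^{-1/2})$. By Chernoff's bound and a union bound, every letter with probability above $200\log n_1/n_1$ is frequent. Condition on the first sample.

There are at most $n_1/(50\log n_1)$ frequent letters. By Cauchy–Schwarz, their total empirical error has mean at most $C/\sqrt{\log n_1}$. By the bounded differences inequality, it exceeds its mean by at most $n_1^{-1/4}$.

Let $\varphi$ be the total probability of the other letters. By Hoeffding's inequality, $|n/n_2-\varphi|\le\frac12n_1^{-1/4}$. If $\varphi<n_1^{-1/4}$, these letters contribute $O(n_1^{-1/4})$ to the error.

Otherwise $n_2\varphi/2\le n\le2n_2\varphi$ and $\log n\ge\frac12\log n_1$. Given $n$, the subsequence is i.i.d. with letter probabilities $\theta_i/\varphi$, and

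$$n\theta_i/\varphi\le400\gamma\log n_1\le c_0\log n.$$

By Theorem 1, these letters contribute at most

$$C\varphi\sqrt{\frac k{n\log n}}+\Big|\frac n{n_2}-\varphi\Big|\le C\sqrt{\frac k{n_1\log n_1}}+n_1^{-1/4}.$$

Adding the two contributions proves the theorem. ∎

## VI. Summary and Conclusions

We bounded the estimation error of all local maxima of the pattern likelihood. For sources with probabilities at most $c_0\log n/n$, each of them recovers the letter probabilities at the optimal rate. After frequent letters are separated, the same holds for every source in the large alphabet regime. A local search can stop as soon as the coordinatewise conditions (1) hold, without any comparison with the global maximum.

Three limitations remain. We give no bound on the number of iterations needed to reach (1), and an EM fixed point that violates (1) is not covered. We do not know whether Theorem 2 holds without separating the frequent letters. Finally, no attempt was made to optimize the constants, which are large.
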